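\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}

\newcommand{\lm}{\longrightarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eop}{\hfill$\square$\vspace{2mm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
  \LARGE \textbf{Generic Superpotential Algebras are Coherent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that generic superpotential algebras of exponential growth are graded coherent, in every degree and in any number of variables. This is the generic case of Bondal's coherence conjecture in dimension three. It follows from a criterion involving only the point scheme.
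\end{abstract}

The field $k$ is algebraically closed, of any characteristic. Modules and ideals are graded, and are right modules and right ideals unless we say otherwise.

\section{Introduction}

A connected graded algebra $A$ is {\em regular of dimension $d$} if it has global dimension $d$ and $\Ext^i_A(k,A)$ is zero for $i\neq d$ and one-dimensional for $i=d$. No growth condition is imposed, so $A$ is usually not noetherian. The natural substitute is {\em coherence}, meaning that finitely generated graded one-sided ideals are finitely presented. This makes the finitely presented modules into an abelian category, and so allows one to attach a non-commutative projective scheme to $A$ [Po]. Bondal conjectured that every regular algebra is coherent [Pi, conjecture~1.3]. Piontkovski [Pi] proved this for $d=2$. G\'elinas [Ge] gave counterexamples for every $d\geq 4$, remarked that they do not seem typical, and left the case $d=3$ open.

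Regular algebras of dimension three generated in degree one all have the following form (see [AS], [DV]). Let $n,N\geq 2$ and let $w\in k\langle x_1,\ldots,x_n\rangle$ be homogeneous of degree $N+1$. Write $w=x^tMx$, where $x$ is the column of variables and $M$ is an $n\times n$ matrix of forms of degree $N-1$. One calls $w$ a {\em twisted superpotential} if
\begin{equation}\label{etwist}
x^tM=(QMx)^t
\end{equation}
for some $Q\in GL_n(k)$. It is a {\em superpotential} if this holds with $Q=1$, that is, if $w$ is cyclically invariant. The algebra $A(w)$ is the quotient of the free algebra by the $n$ entries of $Mx$. Put
\[ g=(n-1)(N-1). \]
The regular algebras with $g\leq 2$ are those of polynomial growth, and they are noetherian by [ATV]. We therefore assume $g\geq 3$.

In this range, coherence is known for special potentials. Examples are Smith's octonion algebra [S], the Ore extensions of [HVZ] and the super Yang-Mills algebras [H]. The proofs use a criterion of Polishchuk and Piontkovski, which asks for an ideal that is free on one side and has noetherian quotient. Generic totally symmetric cubics are covered by the commutative algebra of Henriques and \c{S}ega [HS], via the Koszul duality of [Ge]. For a very general potential, Iyudu and Shkarin [IS] proved that $A(w)$ has the expected resolution, but as far as we know coherence was not known for any pair $(n,N)$ with $g\geq 3$. We prove it for all of them, and on a Zariski open set.

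\begin{thm}\label{tgeneric}
Suppose $(n-1)(N-1)\geq 3$. For all $w$ in a dense Zariski open subset of the space of superpotentials of degree $N+1$ in $n$ variables, $A(w)$ is a left and right coherent domain which is regular of dimension three.
\end{thm}

The open set is explicit. As in [ATV], view the entries of $M$ as multilinear forms and let $\Gamma\subset(\PP^{n-1})^{N-1}$ be the scheme $\det M=0$. A {\em smooth point} of $\Gamma$ will mean a zero of $\det M$ at which its differential is non-zero. At such a point $\gamma=(p_1,\ldots,p_{N-1})$ the matrix $M(\gamma)$ has corank one. If $p_N$ spans its right kernel, then (\ref{etwist}) shows that $\sigma\gamma:=(p_2,\ldots,p_N)$ lies on $\Gamma$ again. Our hypothesis is

\vspace{2mm}
(S) \hspace{5mm} there is a point $\gamma$ such that $\gamma,\sigma\gamma,\ldots,\sigma^{N+1}\gamma$ are all smooth points of $\Gamma$.

\begin{thm}\label{tmain}
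Let $w$ be a twisted superpotential with $g\geq 3$ which satisfies (S). Then $A(w)$ is regular of dimension three with Hilbert series $(1-nz+nz^N-z^{N+1})^{-1}$, and it is a left and right coherent domain.
\end{thm}

In section~5 we show that (S) is generic, and that it holds whenever the scheme of truncated point modules of length $N+1$ is integral of the expected dimension. We make no claim about potentials for which (S) fails.

The main step is a Bogomolov-type inequality for semistable quiver representations (theorem~\ref{tbog}). A finitely generated ideal is both a submodule and a quotient of free modules, so its high degree pieces are almost semistable. The inequality then provides a non-negative quantity which, up to a summable error, drops by a fixed amount at each second syzygy. Our semistability is King's [K]. Semistability of free modules was used to control minimal resolutions over noetherian quantum planes by Chan [C]. Euler characteristics over a division ring, which enter in section~3, were used to prove coherence of group algebras by Jaikin-Zapirain and Linton [JL].

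\section{Preliminaries}

Until section~5, $w$ is as in theorem~\ref{tmain}, $A=A(w)$ and $m=n-1$. Reversing all words gives a twisted superpotential $w^{\op}$ with $A(w^{\op})=A^{\op}$. It also satisfies (S), as one sees by reading the orbit backwards. So everything we prove has a left-handed version.

If $P_1,P_2,\ldots$ are column vectors over a $k$-algebra, we evaluate a form on them by replacing $x_i$ in the $j$-th position of each word with the $i$-th entry of $P_j$. By (\ref{etwist}),
\begin{equation}\label{eshift}
M(P_1,\ldots,P_{N-1})P_N=0 \iff P_1^tM(P_2,\ldots,P_N)=0 .
\end{equation}
We use the following standard description of the start of a resolution of $k$.

\begin{fact}\label{fcomplex}
Right multiplication by $x^t$, $M$ and $x$ gives a complex of left modules
\[ 0\lm A(-N-1)\lm A(-N)^n\lm A(-1)^n\lm A\lm k\lm 0 \]
which is exact at $A(-1)^n$, $A$ and $k$.
\end{fact}
For a module $B$, the same matrices define complexes
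\[ K_t(B):\qquad 0\lm B_{t-1}\lm B_t^n\lm B_{t+N-1}^n\lm B_{t+N}\lm 0 .\]

Next we fix some constants. We have $1-nz+nz^N-z^{N+1}=(1-z)q(z)$, where
\[ q(z)=1-m(z+\ldots+z^{N-1})+z^N . \]
Since $q(1)=2-g<0$, the palindromic polynomial $q$ has real roots $\lambda>1$ and $\lambda^{-1}$. Put $s=\lambda+\lambda^{-1}>2$ and write
\[ q(z)=(1-sz+z^2)(u_0+u_1z+\ldots+u_{N-2}z^{N-2}) .\]
Then $u_0=1$ and $u_i=u_{N-2-i}$.

\begin{lemma}
All the $u_i$ are at least $1$.
\end{lemma}
\textbf{Proof.} Set $u_{-1}=u_{N-1}=0$ and $v_i=m/(s-2)-u_i$. Comparing coefficients gives $v_{i-1}+v_{i+1}=sv_i$ for $0\leq i\leq N-2$, and $v_{-1}=v_{N-1}>0$. Hence $v_i$ is a positive multiple of $\lambda^i+\lambda^{N-2-i}$. So $u_i$ is concave in $i$, and $u_0=u_{N-2}=1$. \eop

To a sequence of numbers $(d_j)$ we attach the weighted sums $y_j=\sum_{i=0}^{N-2}u_id_{j+i}$. The factorisation of $q$ says that
\begin{equation}\label{ey}
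y_j-sy_{j+1}+y_{j+2}=d_j-m(d_{j+1}+\ldots+d_{j+N-1})+d_{j+N}.
\end{equation}
When $N=2$ one simply has $y_j=d_j$ and $s=m$.

\vspace{2mm}

A {\em chain} $X$ is a sequence of finite dimensional vector spaces $X_1,\ldots,X_N$ with linear maps $x_1,\ldots,x_n:X_j\lm X_{j+1}$, written on the right. No relations are imposed. Right multiplication by $M$ gives a map $M(X):X_1^n\lm X_N^n$, and we put
\[ X_0=\ker M(X),\qquad X_{N+1}=\coker M(X). \]
Let $x_i$ act on $X_0\subset X_1^n$ as the $i$-th projection, and on $X_N$ through the $i$-th inclusion $X_N\lm X_N^n$. Then $x^tM$ kills $X_0$ and $Mx$ kills $X_1$, so $X_0\oplus\ldots\oplus X_{N+1}$ is an $A$-module.

The dimensions $d_j=\dim X_j$ define numbers $y_j=y_j(X)$ for $0\leq j\leq 3$. If $r$ is the rank of $M(X)$ then $d_0=nd_1-r$ and $d_{N+1}=nd_N-r$. So by (\ref{ey}) we may define
\begin{align*}
\chi(X)&:=d_1+d_N-m(d_2+\ldots+d_{N-1})-r\\
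&\phantom{:}=y_0-sy_1+y_2=y_1-sy_2+y_3 .
\end{align*}
The functions $y_1,y_2$ are additive on exact sequences of chains. The rank is superadditive, so $\chi$ is subadditive.

\begin{defn}
The {\em slope} of a non-zero chain $X$ is $\mu(X)=y_2/y_1\in[0,\infty]$. We call $X$ {\em semistable} if $\mu(X')\geq\mu(X)$ for every non-zero subchain $X'$, or equivalently if $\mu(X'')\leq\mu(X)$ for every non-zero quotient $X''$.
\end{defn}

The usual formal properties hold, because $y_1+y_2$ is positive on non-zero chains.

\begin{fact}\label{fhn}
\begin{enumerate}
\item A subchain of minimal slope is semistable, and so is a quotient of maximal slope.
\item Every chain has a Harder-Narasimhan filtration, whose factors are semistable with increasing slopes. The first factor is a subchain and the last is a quotient.
\item The slope of a quotient of a direct sum of semistable chains is at most the largest slope of a summand.
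\end{enumerate}
\end{fact}

Finally, the dual $X^*=(X_N^*,\ldots,X_1^*)$ is a chain, which we consider with respect to $w^{\op}$. Its map $M(X^*)$ is the transpose of $M(X)$. Hence $y_j(X^*)=y_{3-j}(X)$ and $\chi(X^*)=\chi(X)$, and duality preserves semistability.

\section{A Bogomolov inequality}

This section is devoted to the following result.

\begin{thm}\label{tbog}
Every semistable chain $X$ satisfies
\begin{equation}\label{ebog}
\chi(X)\,(y_1+y_2)\leq\max\{0,\ y_1^2-sy_1y_2+y_2^2\}.
\end{equation}
\end{thm}

We first prove a weak form by testing $X$ against a point module with non-commuting coordinates. A descent then gives the sharp form.

Let $F$ be a free group of rank $g-1$. Give it a two-sided invariant total order in which elements are compared first by their total degree in the generators. By the theorem of Malcev and Neumann [N], the formal sums of elements of $F$ with coefficients in $k$ and well-ordered support form a division ring $D$. By our choice of order, $D$ contains the local ring $\Lambda$ of non-commutative power series in the generators. For $P\in D^n$, let $\langle P\rangle\subset D$ be the $k$-span of its entries.

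\begin{lemma}\label{lpoint}
There are vectors $P_0,\ldots,P_{2N+1}\in D^n$ with the following properties.
\begin{enumerate}
\item For $0\leq j\leq N+1$, right multiplication by $P_j^t$, $M(P_{j+1},\ldots,P_{j+N-1})$ and $P_{j+N}$ gives an exact sequence $0\lm D\lm D^n\lm D^n\lm D\lm 0$.
\item The generators of $F$ can be labelled $v_{ji}$, where $1\leq j\leq N-1$, $1\leq i\leq m$ and one pair $(j_0,i_0)$ is omitted, so that $1\in\langle P_j\rangle$ and $v_{ji}\in\langle P_j\rangle$.
\item We have $\dim\langle P_j\rangle>1$ for some $j$ with $N+2\leq j\leq 2N$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} By (S) there are non-zero vectors $p_0,\ldots,p_{2N+1}\in k^n$ such that, for $0\leq j\leq N+1$, the point $\sigma^j\gamma=(p_{j+1},\ldots,p_{j+N-1})$ is smooth and the left and right kernels of $M(\sigma^j\gamma)$ are spanned by $p_j^t$ and $p_{j+N}$. We lift these vectors to $\Lambda$. Recall that a matrix over a local ring whose reduction has corank one can be brought to the form $\diag(1,\ldots,1,\phi)$ by invertible row and column operations.

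For $1\leq j\leq N-1$, extend $p_j$ to a basis $p_j,e_{j1},\ldots,e_{jm}$ of $k^n$. Put $P_j=p_j+\sum_iv_{ji}e_{ji}$, where for the moment all $g$ of the $v_{ji}$ are non-commuting power series variables. Bring $M(P_1,\ldots,P_{N-1})$ to the form $\diag(1,\ldots,1,\phi)$. When the variables are made to commute, $\phi$ becomes a unit times $\det M$. Since $\gamma$ is smooth, some variable $v_{j_0i_0}$ occurs in the linear term of $\phi$. By successive approximation we solve $\phi=0$ for $v_{j_0i_0}$, as a power series without constant term in the other $g-1$ variables. After this substitution, property~2 holds and $M(P_1,\ldots,P_{N-1})$ is equivalent over $\Lambda$ to $\diag(1,\ldots,1,0)$. Choose generators $P_0^t$ and $P_N$ of its left and right kernels which reduce to $p_0^t$ and $p_N$. This gives property~1 for $j=0$.

Suppose $P_0,\ldots,P_{j+N}$ have been constructed, where $j\leq N$. By (\ref{eshift}), the row $P_{j+1}^t$ kills $M(P_{j+2},\ldots,P_{j+N})$. This matrix is equivalent to some $\diag(1,\ldots,1,\phi')$, and the row has non-zero reduction. Hence $\phi'=0$ and the row generates the left kernel. Let $P_{j+N+1}$ be a generator of the right kernel which reduces to $p_{j+N+1}$. This proves property~1 by induction.

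Call $P_j$ {\em constant} if $\dim\langle P_j\rangle=1$. If $0\leq j\leq N+1$ and $P_{j+1},\ldots,P_{j+N-1}$ are constant, then $M(P_{j+1},\ldots,P_{j+N-1})$ is an element of $D$ times a matrix over $k$. Its left kernel is one-dimensional over $D$, so it is spanned by a vector over $k$, and $P_j$ is constant too. Thus if property~3 failed, all of $P_1,\ldots,P_{N-1}$ would be constant, contradicting property~2. \eop

Define an $A$-module $T$ by putting $T_j=D$ for $0\leq j\leq 2N+2$ and letting $x_i$ act on $T_j$ as right multiplication by the $i$-th entry of $P_j$. This action commutes with left multiplication by $D$. The complexes $K_1(T),\ldots,K_{N+1}(T)$ are exact. Let $T^+=T_{>N}$ and $T^-=T/T^+$.

For a chain $X$, let $E$ be the module $X_0\oplus\ldots\oplus X_N$. Let $\rho(X)$ be the dimension over $D$ of the space $\Hom_A(E,T^-)$ of homomorphisms of degree zero.

\begin{lemma}\label{leuler}
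If $X$ is semistable and $\mu(X)\geq 1$, then $\chi(X)\leq\rho(X)$.
\end{lemma}
\textbf{Proof.} We use the bimodule complex of a potential (see [Gi], [BS]), which we write out. Put $f=Mx$ and $f'=Qf$, so that $w=\sum x_if_i=\sum f_i'x_i$. For a module $B$, the space $H=\Hom_k(E,B)$ is a graded bimodule under $(a\phi b)(\xi)=\phi(\xi a)b$, with components $H_l=\bigoplus_j\Hom_k(E_j,B_{j+l})$. Define
\[ C(E,B):\qquad H_0\stackrel{\partial^0}{\lm}H_1^n\stackrel{\partial^1}{\lm}H_N^n\stackrel{\partial^2}{\lm}H_{N+1} \]
by
\[ \partial^0\phi=(x_i\phi-\phi x_i)_i,\qquad \partial^1\psi=(\Delta_\psi f_i)_i,\qquad \partial^2\theta=\sum x_i\theta_i-\sum(Q\theta)_ix_i .\]
Here $\Delta_\psi$ is the derivation from the free algebra to $H$ with $x_i\mapsto\psi_i$. The $f_i$ act as zero on $H$, so $\partial^1\partial^0=0$ and $\partial^2\partial^1\psi=\Delta_\psi w-\Delta_\psi w=0$.

This complex is an exact functor of both modules. If $E$ is replaced by $k$ placed in degree $j$, it becomes isomorphic to $K_{j+1}(B)$. Filtering $E$ by degree, we see that $C(E,T)$ is exact. Consequently
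\[ H^2C(E,T^-)\cong H^3C(E,T^+). \]
The terms of $C(E,T^-)$ have dimensions $d_0+\ldots+d_N$, $n(d_0+\ldots+d_{N-1})$, $nd_0$ and $0$ over $D$. So its Euler characteristic is $\chi(X)$. Its $H^0$ is $\Hom_A(E,T^-)$. It therefore suffices to prove that $H^3C(E,T^+)=0$.

Suppose not, and choose a non-zero $D$-linear functional on $\bigoplus_{j=0}^NE_j^*\otimes_kT_{j+N+1}$ which vanishes on the image of $\partial^2$. It has the form $\epsilon\otimes a\mapsto a\Phi_j(\epsilon)$ for some $k$-linear maps $\Phi_j:E_j^*\lm D$. Let $0\leq j<N$ and $\epsilon\in E_{j+1}^*$. Take for $\theta$ the vector whose only non-zero entry is $\epsilon\otimes 1$, in position $i$. This gives
\[ \Phi_j(x_i\epsilon)=(Q^tP_{j+N+1})_i\,\Phi_{j+1}(\epsilon). \]
Let $L_j$ be the image of $\Phi_j$ and $l_j$ its dimension over $k$. The displayed formula has two consequences. First, $\langle P_{j+N+1}\rangle L_{j+1}\subset L_j$, so $l_0\geq l_1\geq\ldots\geq l_N$. Second, the annihilators $X_j'=(\ker\Phi_j)^\perp\subset X_j$ form a non-zero submodule of $E$, with $\dim X_j'=l_j$.

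Thus $l_0>0$, and then $l_1>0$ because $X_0\lm X_1^n$ is injective. By semistability, the subchain $(X_1',\ldots,X_N')$ has slope at least $1$. As the $u_i$ are positive, this forces $l_1=\ldots=l_N$.

Now let $1\leq j<N$ and let $c,c'$ be non-zero elements of $\langle P_{j+N+1}\rangle$. Then $cL_{j+1}=L_j=c'L_{j+1}$. So left multiplication by $c^{-1}c'$ has an eigenvector in $L_{j+1}$, whence $c^{-1}c'\in k$. This contradicts property~3 of lemma~\ref{lpoint}. \eop

\begin{lemma}\label{lexpand}
If $\rho=\rho(X)>0$, then $X$ has a quotient $L$ with
\[ y_2(L)\geq(s-1)y_1(L)+\rho . \]
\end{lemma}
\textbf{Proof.} A basis of $\Hom_A(E,T^-)$ defines a homomorphism $E\lm(T^-)^\rho$. Let $L_j\subset D^\rho$ be the image of $X_j$, regarded as a space of columns, and let $l_j=\dim_kL_j$. Then $L=(L_1,\ldots,L_N)$ is a quotient of $X$.

A homomorphism $E\lm T^-$ which vanishes in degree $N$ is zero, since the maps $T_j\lm T_{j+1}^n$ are injective for $0\leq j<N$. So no non-zero row over $D$ kills $L_N$, that is, $L_N$ spans $D^\rho$ as a right $D$-space. After changing the basis of $\Hom_A(E,T^-)$, we may assume that $L_N$ contains the standard basis of $D^\rho$.

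The {\em leading term} of a non-zero column is the pair $(a,h)\in\{1,\ldots,\rho\}\times F$, where $a$ is the position of its first non-zero entry and $h$ is the least element of the support of that entry. By Gaussian elimination, the set $S_j$ of leading terms of elements of $L_j$ has exactly $l_j$ elements. Property~2 of lemma~\ref{lpoint} gives $L_1\subset\ldots\subset L_N$ and $L_jv_{ji}\subset L_N$. Hence $S_j\subset S_N$ and $S_jv_{ji}\subset S_N$.

Form a graph on the vertex set $S_N$ by joining $(a,h)$ to $(a,hv_{ji})$ whenever $(a,h)\in S_j$ and $(j,i)\neq(j_0,i_0)$. It is a subgraph of $\rho$ disjoint copies of the Cayley tree of $F$, and it meets every copy. So it is a forest with at least $\rho$ components. Counting edges gives
\[ m(l_1+\ldots+l_{N-1})-l_{j_0}\leq l_N-\rho . \]
Put $l_0=l_{j_0}$, and let $\bar y_0,\bar y_1,\bar y_2$ be the weighted sums of the sequence $l_0,l_1,\ldots,l_N$. By (\ref{ey}), our inequality reads $\bar y_0-s\bar y_1+\bar y_2\geq\rho$. Since $u_i\geq 1$,
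\[ \bar y_1-\bar y_0=(l_1-l_{j_0})+\sum_{i=1}^{N-2}u_i(l_{i+1}-l_i)\geq l_{N-1}-l_{j_0}\geq 0 . \]
As $\bar y_1=y_1(L)$ and $\bar y_2=y_2(L)$, the lemma follows. \eop

These two lemmas combine to give the weak form of the inequality.

\begin{prop}\label{pweak}
Let $X$ be a semistable chain with $y_2\geq y_1>0$ and $\chi(X)>0$. Then $y_0\leq y_1<y_2$.
\end{prop}
\textbf{Proof.} Write $\mu=\mu(X)$. By lemma~\ref{leuler} we have $\rho(X)\geq\chi(X)>0$. The quotient $L$ of lemma~\ref{lexpand} satisfies $y_2(L)\leq\mu y_1(L)$ by semistability. Hence
\[ 0<\chi(X)\leq(\mu-s+1)y_1(L)\leq(\mu-s+1)y_1 . \]
It follows that $\mu>s-1>1$ and $y_0=\chi(X)+sy_1-\mu y_1\leq y_1$. \eop

For the descent, we restate (\ref{ebog}) using the region
\[ \Omega=\{(\alpha,\beta)\in\mathbb{R}_{\geq 0}^2\ |\ \alpha+\beta\leq s\ \mbox{ or }\ (\alpha+1)(\beta+1)\leq s+2\}. \]
It is symmetric, and it is closed under decreasing either coordinate. Substituting the two formulas for $\chi$ in terms of the $y_j$ shows that
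\begin{align*}
\mbox{if } y_1>0,\quad &(\ref{ebog})\iff(y_0/y_1,\ y_2/y_1)\in\Omega,\\
\mbox{if } y_2>0,\quad &(\ref{ebog})\iff(y_1/y_2,\ y_3/y_2)\in\Omega .
\end{align*}
In both cases, $\chi\leq 0$ corresponds to $\alpha+\beta\leq s$, and the inequality $\chi\,(y_1+y_2)\leq y_1^2-sy_1y_2+y_2^2$ corresponds to $(\alpha+1)(\beta+1)\leq s+2$.

\begin{lemma}\label{lstep}
Let $X$ be a semistable chain.
\begin{enumerate}
\item If $y_1>0$ and $Z$ is a non-zero subchain of $(X_0,\ldots,X_{N-1})$ satisfying (\ref{ebog}), then $(1/\mu(Z),\mu(X))\in\Omega$.
\item If $y_2>0$ and $Z$ is a non-zero quotient of $(X_2,\ldots,X_{N+1})$ satisfying (\ref{ebog}), then $(1/\mu(X),\mu(Z))\in\Omega$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} The second part is dual to the first. For the first, write $Z=(Z_0,\ldots,Z_{N-1})$ with $Z_j\subset X_j$. Put $Z_N=\sum_iZ_{N-1}x_i$, and let $Z'$ be the subchain $(Z_1,\ldots,Z_N)$ of $X$. We have $y_1(Z')=y_2(Z)$, and this is positive because $X_0\lm X_1^n$ is injective.

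The surjection $x:Z_{N-1}^n\lm Z_N$ kills the image of $M(Z)$, since $Mx$ kills $X_0$. So $\dim Z_N\leq\dim\coker M(Z)$, which means that $y_2(Z')\leq y_3(Z)$. By semistability of $X$,
\[ \mu(X)\leq\mu(Z')\leq y_3(Z)/y_2(Z). \]
By hypothesis, $(1/\mu(Z),\ y_3(Z)/y_2(Z))$ lies in $\Omega$. Decreasing the second coordinate gives the result. \eop

\noindent\textbf{Proof of theorem~\ref{tbog}.} Suppose the theorem fails for $w$ or for $w^{\op}$. Only finitely many values of $y_1+y_2$ lie below any bound, so we may choose a counterexample $X$ with $y_1+y_2$ minimal. Dualising if necessary, we may assume $y_2\geq y_1$. If $y_1=0$ then only $X_N$ is non-zero, $\chi(X)=y_2$ and (\ref{ebog}) holds. So $y_1>0$, and clearly $\chi(X)>0$. Proposition~\ref{pweak} gives $y_0<y_2$.

Let $Z$ be a subchain of $(X_0,\ldots,X_{N-1})$ of minimal slope. It is semistable, and $y_0/y_1\leq 1/\mu(Z)$. Also
\[ y_1(Z)+y_2(Z)\leq y_0+y_1<y_1+y_2, \]
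so $Z$ satisfies (\ref{ebog}) by minimality. Lemma~\ref{lstep} now shows that $(y_0/y_1,y_2/y_1)\in\Omega$. Thus $X$ satisfies (\ref{ebog}), a contradiction. \eop

\section{Proof of main theorem}

We now deduce theorem~\ref{tmain}. For a finitely generated module $B$, let $W^t(B)$ be the chain $(B_t,\ldots,B_{t+N-1})$.

Let $h_j$ be the coefficient of $z^j$ in $1/((1-z)q(z))$, so $h_j=0$ for $j<0$. Let $\eta_j$ be the weighted sums of the sequence $(h_j)$. Then $\eta_{1-N}=0$ and $\eta_{2-N}=1$. For $t\geq 1-N$ we have
\begin{align}
\eta_{t-1}-s\eta_t+\eta_{t+1}&=1,\label{erec}\\
\eta_t^2-s\eta_t\eta_{t+1}+\eta_{t+1}^2&=\eta_t+\eta_{t+1}.\label{econic}
\end{align}
The first identity is (\ref{ey}), and the second follows from it by induction. By (\ref{erec}), the numbers $c_t=\eta_{t+1}-\lambda\eta_t$ satisfy $c_t=\lambda^{-1}c_{t-1}+1$ and $c_{1-N}=1$. So $1\leq c_t<\lambda/(\lambda-1)$. It follows that $\eta_t>0$ for $t\geq 2-N$, and that there is a constant $C$ such that for these $t$
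\begin{equation}\label{eeta}
\eta_t\leq C\lambda^t,\qquad \lambda<\lambda+\frac{1}{\eta_t}\leq\frac{\eta_{t+1}}{\eta_t}\leq\lambda+C\lambda^{-t}.
\end{equation}

\begin{lemma}\label{lfree}
We have $\dim A_j=h_j$ for all $j$. For every $t\geq 1-N$, the chain $W^t(A)$ is semistable and the complex $K_t(A)$ is exact.
\end{lemma}
\textbf{Proof.} The chain $W^{1-N}(A)=(0,\ldots,0,k)$ is semistable. Assume inductively that $\dim A_j=h_j$ for $j<t+N$ and that $W^j(A)$ is semistable for $1-N\leq j\leq t$. Put $X=W^t(A)$, so that $y_1=\eta_t$ and $y_2=\eta_{t+1}$. By fact~\ref{fcomplex}, $X_{N+1}=A_{t+N}$ and $(X_2,\ldots,X_{N+1})=W^{t+1}(A)$.

The map $A_{t-1}\lm X_0\subset A_t^n$ is injective. Indeed, a non-zero element of the kernel would span a subchain of slope zero in $W^{t-1}(A)$, which is semistable of positive slope. So $d_0\geq h_{t-1}$, and (\ref{ey}) and (\ref{erec}) give $\chi(X)\geq 1$. On the other hand, theorem~\ref{tbog} and (\ref{econic}) give $\chi(X)\leq 1$. Hence $\chi(X)=1$ and $X_0=A_{t-1}$, so $K_t(A)$ is exact. The formula $\chi(X)=y_1-sy_2+y_3$ then gives $\dim A_{t+N}=h_{t+N}$.

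It remains to show that $W^{t+1}(A)$ is semistable. Its slope is $\beta=\eta_{t+2}/\eta_{t+1}$. Put $\alpha=\eta_t/\eta_{t+1}$. Then $\alpha+\beta>s$ by (\ref{erec}), and $(\alpha+1)(\beta+1)=s+2$ by (\ref{erec}) and (\ref{econic}). So $(\alpha,\beta')\notin\Omega$ for every $\beta'>\beta$. Let $Z$ be a quotient of $W^{t+1}(A)$ of maximal slope. It is semistable, so theorem~\ref{tbog} and lemma~\ref{lstep} give $(\alpha,\mu(Z))\in\Omega$. Hence $\mu(Z)\leq\beta$, as required. \eop

The complex of fact~\ref{fcomplex} is therefore a resolution of $k$. The same holds for $A^{\op}$, and by (\ref{etwist}) the two resolutions are dual to each other. So $A$ is regular of dimension three with the stated Hilbert series. Moreover, the homology of $K_t(B)$ is $\Tor^A_*(B,k)_{t+N}$ for every module $B$.

\vspace{2mm}

We turn to coherence. Let $I\subset A$ be a non-zero right ideal, generated by elements of degrees $a_1,\ldots,a_l$. We must show that $\Tor_1^A(I,k)$ is finite dimensional. Let $Y_t$ be the weighted sums of the sequence $(\dim I_j)$, and put
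\[ \delta_t=Y_{t+1}-\lambda Y_t,\qquad \tau_i(t)=\dim\Tor_i^A(I,k)_{t+N}. \]
By (\ref{ey}), the number
\[ e_t:=\delta_t-\lambda^{-1}\delta_{t-1}=Y_{t-1}-sY_t+Y_{t+1} \]
is the integer $\dim I_{t-1}-m(\dim I_t+\ldots+\dim I_{t+N-2})+\dim I_{t+N-1}$. The first map of $K_t(I)$ is injective because $I\subset A$. Its middle map is $M(W^t(I))$, whose kernel therefore has dimension $\dim I_{t-1}+\tau_2(t)$. This fact and the Euler characteristic of $K_t(I)$ give
\begin{align}
\chi(W^t(I))&=e_t+\tau_2(t),\label{echi}\\
e_{t+1}-e_t&=\tau_0(t)-\tau_1(t)+\tau_2(t).\label{eeuler}
\end{align}

\begin{lemma}\label{lmono}
There is a constant $C'$ such that, for all large $t$, we have $\delta_t\geq 0$ and
\[ \lambda\tau_2(t)\leq\delta_{t-1}-\delta_t+C'\lambda^{-t}. \]
\end{lemma}
\textbf{Proof.} The chain $W^t(I)$ is a subchain of $W^t(A)$ and a quotient of $\bigoplus_iW^{t-a_i}(A)$. By lemma~\ref{lfree}, fact~\ref{fhn} and (\ref{eeta}), the slopes of all its Harder-Narasimhan factors lie in the interval $(\lambda,\lambda+C_1\lambda^{-t}]$, where $C_1$ does not depend on $t$. In particular $\delta_t\geq 0$.

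Let $Z$ be one of these factors. Put $a=y_1(Z)$, $b=y_2(Z)$ and $\delta=b-\lambda a$, so that $0<\delta\leq C_1\lambda^{-t}a$. Theorem~\ref{tbog} gives
\begin{align*}
\chi(Z)&\leq\frac{(b-\lambda a)(b-\lambda^{-1}a)}{a+b}=(1-\lambda^{-1})\delta+\frac{\delta^2}{\lambda(a+b)}\\
&\leq(1-\lambda^{-1})\delta+C_1^2\lambda^{-2t}a .
\end{align*}
We sum over the factors, using subadditivity of $\chi$ and the bound $Y_t\leq\eta_t\leq C\lambda^t$. The result is
\[ \chi(W^t(I))\leq(1-\lambda^{-1})\delta_t+CC_1^2\lambda^{-t}. \]
Now substitute (\ref{echi}) and the definition of $e_t$, and multiply by $\lambda$. \eop

Summing the inequality of lemma~\ref{lmono} over $t$ shows that $\sum_t\tau_2(t)$ is finite. The lemma also shows that $\delta_t+C'\lambda^{-t}/(\lambda-1)$ is eventually non-increasing and non-negative, so $\delta_t$ converges. Then the integers $e_t$ converge as well, so they are eventually equal to some integer $e(I)$. For large $t$ we now have $e_{t+1}=e_t$ and $\tau_0(t)=\tau_2(t)=0$, so (\ref{eeuler}) gives $\tau_1(t)=0$. Hence $I$ is finitely presented and $A$ is right coherent. Left coherence follows on replacing $w$ by $w^{\op}$.

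\vspace{2mm}

Finally we show that $A$ is a domain. For large $t$, the chain $W^t(I)$ is a non-zero subchain of the semistable chain $W^t(A)$. So $Y_t>0$ and $Y_{t+1}/Y_t\geq\eta_{t+1}/\eta_t$. This shows that $Y_t/\eta_t$ is eventually positive and non-decreasing, and with (\ref{eeta}) it gives $\delta_t\geq Y_t/\eta_t$. Therefore $\lim\delta_t>0$, and so $e(I)\geq 1$ for every non-zero finitely generated right ideal $I$.

Let $a\in A$ be non-zero and homogeneous. Its right annihilator $J$ is finitely generated by coherence. If $J$ were non-zero, additivity of dimensions would give $e(A)=e(J)+e(aA)\geq 2$. But $e(A)=1$ by (\ref{erec}). So $A$ has no homogeneous zero divisors, and hence is a domain. Theorem~\ref{tmain} is proved. \eop

\section{Generic superpotentials}

Theorem~\ref{tgeneric} follows from theorem~\ref{tmain} and the next proposition.

\begin{prop}
Suppose $g\geq 3$. The superpotentials satisfying (S) form a non-empty Zariski open subset of the vector space $\mathcal{W}$ of all superpotentials of degree $N+1$ in $n$ variables.
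\end{prop}
\textbf{Proof.} Let $\mathcal{G}\subset\mathcal{W}\times(\PP^{n-1})^{N-1}$ be the locus $\det M=0$. Let $\mathcal{U}\subset\mathcal{G}$ be the open set of pairs $(w,\gamma)$ for which $\gamma$ is a smooth point. The projection $\mathcal{U}\lm\mathcal{W}$ is smooth, hence open, and $\sigma$ is a morphism $\mathcal{U}\lm\mathcal{G}$. The points of $\mathcal{U}$ whose first $N+1$ iterates stay in $\mathcal{U}$ form an open set. Its image in $\mathcal{W}$ is the set of superpotentials satisfying (S), which is therefore open.

It remains to give one example. Write vectors as $p=(\zeta,\xi)\in k\oplus k^m$, and let $B\in GL_m(k)$. Consider the cyclically invariant multilinear form
\[ w(p_0,\ldots,p_N)=\sum_{j\in\mathbb{Z}/(N+1)}\ \xi_j^tB\xi_{j+1}\prod_{i\neq j,j+1}\zeta_i . \]
On the chart $\zeta_1=\ldots=\zeta_{N-1}=1$ we have
\[ M=\begin{pmatrix}\sum_{j=1}^{N-2}\xi_j^tB\xi_{j+1}&\xi_{N-1}^tB\\[1mm] B\xi_1&B^t\end{pmatrix}. \]
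So in this chart $\Gamma$ is defined by the quadratic form
\[ R=\sum_{j=1}^{N-2}\xi_j^tB\xi_{j+1}-\xi_{N-1}^tB(B^t)^{-1}B\xi_1 . \]
At every zero of $R$, the right kernel of $M$ is spanned by $(1,-(B^t)^{-1}B\xi_1)$. Thus $\sigma$ is the restriction of the invertible linear map
\[ (\xi_1,\ldots,\xi_{N-1})\mapsto(\xi_2,\ldots,\xi_{N-1},-(B^t)^{-1}B\xi_1), \]
and this map sends zeros of $R$ to zeros of $R$. If $R$ is non-zero and is not a square, then the map preserves $R$ up to a non-zero scalar. It then preserves the non-empty smooth locus of the quadric, and (S) holds.

So it suffices to choose $B$ such that $R$ contains a product of two distinct coordinates, but not the square of one of them. For $N\geq 4$, take $B=1$. For $N\leq 3$ we have $m\geq 2$, and we take
\[ B=\begin{pmatrix}0&1\\ c&0\end{pmatrix}\oplus 1_{m-2},\qquad\mbox{so that}\qquad B(B^t)^{-1}B=\begin{pmatrix}0&c^{-1}\\ c^2&0\end{pmatrix}\oplus 1_{m-2}. \]
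Write $\xi_j^i$ for the coordinates of $\xi_j$. If $N=3$, the coefficient of $\xi_1^1\xi_2^2$ in $R$ is $1-c^2$. If $N=2$, the coefficient of $\xi_1^1\xi_1^2$ is $-(c^2+c^{-1})$. In neither case does the square of $\xi_1^1$ occur. Any non-zero $c$ with $c^2\neq 1$ and $c^3\neq-1$ will therefore do. \eop

We end with a form of the criterion which does not mention orbits. Let $\Gamma'\subset(\PP^{n-1})^N$ be the scheme cut out by the $n$ multilinear forms $Mx$. It parametrises the truncated point modules of length $N+1$ [ATV], and its expected dimension is $N(n-1)-n=g-1$.

\begin{thm}
Let $w$ be a twisted superpotential with $g\geq 3$. If $\Gamma'$ is integral of dimension $g-1$, then $A(w)$ is a left and right coherent domain which is regular of dimension three.
\end{thm}
\textbf{Proof.} Let $\pi$ and $\pi'$ be the projections of $\Gamma'$ which forget the last and the first point. By (\ref{etwist}), their fibres are the projectivised right and left kernels of $M$, so both have image $\Gamma$. Since $\Gamma$ is cut out by one equation in a variety of dimension $g$, it must be irreducible of dimension exactly $g-1$. The general fibres of $\pi$ are then finite, so $M$ has corank one on a dense open subscheme $\Gamma^\circ\subset\Gamma$.

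Near a point of $\Gamma^\circ$, the matrix $M$ is equivalent to $\diag(1,\ldots,1,\det M)$. So $\pi$ and $\pi'$ are isomorphisms of schemes over $\Gamma^\circ$. Hence $\Gamma^\circ$ is reduced and $\sigma=\pi'\pi^{-1}$ is birational. A general point of $\Gamma$ therefore verifies (S), and theorem~\ref{tmain} applies. \eop

\vspace{8mm}
\noindent\textbf{\large{References}}

\begin{itemize}
\item[{[AS]}] M. Artin, W. Schelter, ``Graded algebras of global dimension 3'', {\em Adv. Math.} \textbf{66} (1987) p.171-216
\item[{[ATV]}] M. Artin, J. Tate, M. Van den Bergh, ``Some algebras associated to automorphisms of elliptic curves'', {\em The Grothendieck Festschrift, Vol. 1}, Birkh\"auser (1990) p.33-85
\item[{[BS]}] R. Berger, A. Solotar, ``A criterion for homogeneous potentials to be 3-Calabi-Yau'', arXiv:1203.3029
\item[{[C]}] D. Chan, ``Hilbert schemes for quantum planes are projective'', arXiv:0809.3307
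\item[{[DV]}] M. Dubois-Violette, ``Multilinear forms and graded algebras'', {\em J. Algebra} \textbf{317} (2007) p.198-225
\item[{[Ge]}] V. G\'elinas, ``Contributions to the stable derived categories of Gorenstein rings'', PhD thesis, University of Toronto (2018), arXiv:2610.32074
\item[{[Gi]}] V. Ginzburg, ``Calabi-Yau algebras'', arXiv:math/0612139
\item[{[H]}] E. Herscovich, ``Representation theory of super Yang-Mills algebras'', arXiv:1103.2753
\item[{[HS]}] I. Henriques, L. \c{S}ega, ``Free resolutions over short Gorenstein local rings'', arXiv:0904.3510
\item[{[HVZ]}] J.-W. He, F. Van Oystaeyen, Y. Zhang, ``Graded 3-Calabi-Yau algebras as Ore extensions of 2-Calabi-Yau algebras'', {\em Proc. Amer. Math. Soc.} \textbf{143} (2015) p.1423-34
\item[{[IS]}] N. Iyudu, S. Shkarin, ``Potential algebras with few generators'', arXiv:1806.06829
\item[{[JL]}] A. Jaikin-Zapirain, M. Linton, ``On the coherence of one-relator groups and their group algebras'', {\em Ann. of Math.} \textbf{201} (2025)
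\item[{[K]}] A. King, ``Moduli of representations of finite dimensional algebras'', {\em Quart. J. Math. Oxford} \textbf{45} (1994) p.515-30
\item[{[N]}] B. H. Neumann, ``On ordered division rings'', {\em Trans. Amer. Math. Soc.} \textbf{66} (1949) p.202-52
\item[{[Pi]}] D. Piontkovski, ``Coherent algebras and noncommutative projective lines'', {\em J. Algebra} \textbf{319} (2008) p.3280-90
\item[{[Po]}] A. Polishchuk, ``Noncommutative proj and coherent algebras'', {\em Math. Res. Lett.} \textbf{12} (2005) p.63-74
\item[{[S]}] S. P. Smith, ``A 3-Calabi-Yau algebra with $G_2$ symmetry constructed from the octonions'', arXiv:1104.3824
\end{itemize}

\end{document}
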